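\documentclass[envcountsame]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\bs}{\backslash}
\newcommand{\sover}{\mathbin{/\!\!/}}
\newcommand{\sunder}{\mathbin{\backslash\!\!\backslash}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\LGa}{\mathrm{LG}_a}
\newcommand{\LGb}{\mathrm{LG}_b}
\newcommand{\dna}{\mathrm{LG}_a{\scriptstyle dn}}
\newcommand{\dnb}{\mathrm{LG}_b{\scriptstyle dn}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\den}[1]{\lVert #1\rVert}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\;{\scriptstyle(#1)}}
\newcommand{\lb}{\texttt{[}}
\newcommand{\rb}{\texttt{]}}

\title{The Lambek--Grishin Calculus Generates NP-Complete Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The Lambek--Grishin calculus (LG) extends the non-associative Lambek calculus
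with a dual family of connectives, and with rules by which the two families
interact. Its grammars are known to exceed tree adjoining grammars, but it has
remained open whether their languages are semilinear, and whether they can be
recognised in polynomial time. We settle both questions. We refine the display
calculus for LG into a deep inference calculus in which the interaction rules
only propagate formulae. A separation property shows that this calculus is
complete for a small fragment of LG, where types act on stacks and function
application shuffles two stacks. It follows that a grammar with nine letters,
each with a single type, generates an NP-complete language, and that LG generates
non-semilinear languages. We also treat the calculus with the converse
interaction rules, that is, with weak distributivity. It generates every
nondeterministic linear time language of non-empty words, so up to polynomial
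padding its grammars define exactly NP.
\end{abstract}

\section{Introduction}

The non-associative Lambek calculus (NL)~\cite{Lambek} has a product $\otimes$
and its two residuals $/$ and $\bs$. Moortgat's Lambek--Grishin calculus
(LG)~\cite{Moortgat}, which builds on work of Grishin~\cite{Grishin}, adds a
coproduct $\oplus$ with co-residuals $\oslash$ and $\obslash$. The two families
are linked by the principles
\begin{equation}\label{eq:grishin}
(A\oslash B)\otimes C\;\to\;(A\otimes C)\oslash B
\qquad\qquad
C\otimes(A\oslash B)\;\to\;(C\otimes A)\oslash B
\end{equation}
and their mirror images for $\obslash$. These are known as Grishin~(a), or
class~IV. Their converses, Grishin~(b) or class~I, amount to laws of \emph{weak
distributivity} such as $(A\oplus B)\otimes C\to(A\otimes C)\oplus B$. We write
$\LGa$ for LG itself, and $\LGb$ for the calculus that has the converses instead.

LG was designed for categorial grammar, where NL is too weak because it generates
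only context-free languages~\cite{Kandulski}. The usual yardstick for such an
extension is \emph{mild context-sensitivity}~\cite{Joshi}. The standard mildly
context-sensitive classes, up to the multiple context-free
languages~\cite{Seki}, consist of languages that are semilinear and can be
recognised in polynomial time. Does the same hold for LG?

Moot~\cite{Moot} showed that LG generates the languages of lexicalised tree
adjoining grammars. Melissen~\cite{Melissen} went beyond them, by generating the
intersection of any context-free language with the permutation closure of
another. To our knowledge these are the best lower bounds, and all the languages
they give are semilinear and in~P. Bransen~\cite{Bransen} proved that
derivability in LG is NP-complete. His formulae grow with the instance, however,
so this says nothing about a fixed grammar. Indeed the associative Lambek calculus
is also NP-complete~\cite{Pentus06}, and its languages are all
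context-free~\cite{Pentus93}. The generative capacity of LG has therefore been
left open; see the discussion in~\cite{Melissen,MoortgatMoot}.

The difficulty lies in knowing what a grammar does \emph{not} derive. LG is
presented by a display calculus, in which a derivation may turn a sequent inside
out and apply Grishin's rules anywhere. Clouston, Dawson, Gor\'e and
Tiu~\cite{CDGT} met a similar obstacle in Full Intuitionistic Linear Logic, whose
display calculus is an associative and commutative relative of $\LGb$. Building
on~\cite{GPT}, they replaced display and structural rules by \emph{deep
inference} and \emph{propagation rules}. They then proved a \emph{separation
property}, by which derivations of sequents in a fragment stay in that fragment,
and checked the remaining rules against a semantics for the fragment alone. We
carry this method over to the non-associative setting and apply it to grammars.

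What it reveals is simple. Read from left to right, \eqref{eq:grishin} lets $B$
drift outwards through products. It cannot overtake another drifting formula, so
the formulae leaving one constituent form a \emph{stack}. When two constituents
are multiplied, their stacks may leave in any interleaving. Thus LG contains a
form of indexed grammar in which stacks are \emph{shuffled}, and recognising a
shuffle of many words is NP-hard~\cite{Mansfield,WH}.

Sec.~\ref{sec:display} fixes the calculi and Sec.~\ref{sec:deep} proves
separation. Sec.~\ref{sec:shuffle} gives our main results: LG generates an
NP-complete language (Thm.~\ref{thm:npc}) and a non-semilinear language
(Thm.~\ref{thm:nonsemi}). In $\LGb$ formulae drift inwards, so a sequence of them
can be split up and the parts checked independently. Sec.~\ref{sec:linear} uses
this to capture nondeterministic linear time (Thm.~\ref{thm:ntime}).

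\section{Display Calculi}\label{sec:display}

\subsection{Syntax}

\begin{definition}
\emph{Formulae} $A$, \emph{antecedent structures} $X$ and \emph{succedent
structures} $Y$ are given by the following grammar, where $p$ ranges over atoms:
\begin{gather*}
A ::= p \mid A\otimes A \mid A/A \mid A\bs A \mid A\oplus A \mid A\oslash A \mid A\obslash A\\
X ::= A \mid X\circ X \mid X<Y \mid Y>X
\qquad\qquad
Y ::= A \mid Y\bullet Y \mid Y\sover X \mid X\sunder Y
\end{gather*}
A \emph{sequent} has the form $X\vdash Y$. The structural connectives
$\circ,<,>,\bullet,\sover,\sunder$ stand for
$\otimes,\oslash,\obslash,\oplus,/,\bs$ respectively.
\end{definition}

Fig.~\ref{fig:dc} gives the standard display calculi for $\LGa$ and $\LGb$. Both
satisfy Belnap's conditions~\cite{Belnap}, so we have the following.

\begin{theorem}[Cut-Admissibility~\cite{Belnap,Gore,Moortgat}]
Every sequent derivable in $\LGa$ (resp.\ $\LGb$) has a cut-free derivation in
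$\LGa$ (resp.\ $\LGb$).
\end{theorem}

\begin{figure}[t]
\small
Identity and cut:
\[
p\vdash p\qquad\qquad \rl{cut}{X\vdash A\quad A\vdash Y}{X\vdash Y}
\]
Display postulates:
\begin{gather*}
X\vdash Y\sover X' \quad\Longleftrightarrow\quad X\circ X'\vdash Y
 \quad\Longleftrightarrow\quad X'\vdash X\sunder Y\\
X<Y'\vdash Y \quad\Longleftrightarrow\quad X\vdash Y\bullet Y'
 \quad\Longleftrightarrow\quad Y>X\vdash Y'
\end{gather*}
Logical rules:
\begin{gather*}
\rl{\otimes L}{A\circ B\vdash Y}{A\otimes B\vdash Y}\qquad
\rl{\otimes R}{X\vdash A\quad X'\vdash B}{X\circ X'\vdash A\otimes B}\qquad
\rl{\oplus L}{A\vdash Y\quad B\vdash Y'}{A\oplus B\vdash Y\bullet Y'}\qquad
\rl{\oplus R}{X\vdash A\bullet B}{X\vdash A\oplus B}\\[6pt]
\rl{/L}{A\vdash Y\quad X\vdash B}{A/B\vdash Y\sover X}\qquad
\rl{/R}{X\vdash A\sover B}{X\vdash A/B}\qquad
\rl{\oslash L}{A<B\vdash Y}{A\oslash B\vdash Y}\qquad
\rl{\oslash R}{X\vdash A\quad B\vdash Y}{X<Y\vdash A\oslash B}\\[6pt]
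\rl{\bs L}{X\vdash B\quad A\vdash Y}{B\bs A\vdash X\sunder Y}\qquad
\rl{\bs R}{X\vdash B\sunder A}{X\vdash B\bs A}\qquad
\rl{\obslash L}{B>A\vdash Y}{B\obslash A\vdash Y}\qquad
\rl{\obslash R}{B\vdash Y\quad X\vdash A}{Y>X\vdash B\obslash A}
\end{gather*}
Grishin rules, (Grn a) for $\LGa$ and (Grn b) for $\LGb$:
\[
\rl{\text{Grn a}}{X\circ X'\vdash Y\bullet Y'}{\mathcal S}\qquad\qquad
\rl{\text{Grn b}}{\mathcal S}{X\circ X'\vdash Y\bullet Y'}
\]
where $\mathcal S$ is any one of
\[
X<Y'\vdash Y\sover X'\qquad X'<Y'\vdash X\sunder Y\qquad
Y>X\vdash Y'\sover X'\qquad Y>X'\vdash X\sunder Y'
\]
\caption{The display calculi $\LGa$ and $\LGb$.}
\label{fig:dc}
\end{figure}

\subsection{Grammars}

\begin{definition}
A \emph{grammar} assigns to each letter of a finite alphabet finitely many
formulae, its \emph{types}, and specifies a \emph{goal} atom $s$. A \emph{lexical
structure} for a non-empty word $a_1\cdots a_n$ is any bracketing of
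$A_1\circ\cdots\circ A_n$, where $A_i$ is a type of $a_i$. The grammar
\emph{generates} the word, in $\LGa$ or $\LGb$, if $X\vdash s$ is derivable in that
calculus for some lexical structure $X$ for the word.
\end{definition}

The empty word $\eps$ is never generated. A language is \emph{semilinear} if the
letter-count vectors of its words form a finite union of sets of the form
$v_0+\mathbb Nv_1+\cdots+\mathbb Nv_k$, with each $v_i$ a vector of natural numbers.
We write $\sigma\sh\tau$ for the set of interleavings, or \emph{shuffles}, of the
words $\sigma$ and $\tau$.

\section{Deep Inference and Separation}\label{sec:deep}

\subsection{Sequents as Trees}

We first remove the display postulates, by the representation familiar from proof
nets~\cite{Moot,MoortgatMoot}. The \emph{tree} of a sequent has a node for each
structural connective, and a leaf for each formula occurring as a structure. A
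leaf is an \emph{input} if it is an antecedent part, and an \emph{output}
otherwise. The connectives $\circ,\sover,\sunder$ give \emph{product nodes}, which
have a left input, a right input and an output. The connectives $\bullet,<,>$ give
\emph{coproduct nodes}, which have an input, a left output and a right output.

The three sequents in the first line of display postulates have the same tree: a
product node with inputs $X,X'$ and output $Y$. Those in the second line have a
coproduct node with input $X$ and outputs $Y,Y'$. The turnstile merely marks an
edge, and a display postulate moves the mark to an adjacent edge. So two sequents
are related by display postulates iff they have the same tree.

Call an edge \emph{critical} if it runs from an output of a coproduct node to an
input of a product node. The four sequents $\mathcal S$ of Fig.~\ref{fig:dc} are
the four ways of attaching such an edge. To \emph{switch} the edge is to pass to the
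tree of $X\circ X'\vdash Y\bullet Y'$. Thus (Grn a) switches a critical edge when
read upwards, and (Grn b) does so when read downwards.

The following bound is due to Bransen~\cite{Bransen} for $\LGa$.

\begin{proposition}\label{prop:np}
Derivability in $\LGa$ and in $\LGb$ is in NP. Hence so is every language generated
in either calculus.
\end{proposition}
\begin{proof}
Take a cut-free derivation of a sequent with $n$ logical and structural
connectives, and view it as a derivation of trees. All its trees have size $O(n)$.
No rule duplicates anything, so there are at most $n$ logical inferences. Let the
\emph{weight} of a tree be the sum, over its product nodes, of the sizes of the two
subtrees at their inputs. This is $O(n^2)$. A switch shrinks an input subtree of the
product node involved. For any other product node, it takes place within one of the
three adjacent subtrees and preserves its size. So a switch lowers the weight, and
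there are $O(n^2)$ consecutive Grishin inferences at most. The derivation therefore
has polynomial size. For a grammar, guess the lexical structure as well. \qed
\end{proof}

\subsection{The Deep Inference Calculi}

\begin{definition}\label{def:frag}
We use two fragments, each consisting of \emph{heads} $H$, \emph{goals} $G$ and
\emph{side formulae} $C$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{stack fragment:} & H::=p\mid H/p\mid p\bs H\mid H\oslash p\mid H\oplus p
 & G::=p & C::=p\\[2pt]
\text{instruction fragment:} & H::=p\mid H\otimes H\mid H/G
 & G::=p\mid G\oplus C & C::=H\obslash p
\end{array}
\]
In either fragment, the \emph{nested antecedents} are given by
$X::=H\mid X\circ X\mid X<C$, and a \emph{nested sequent} has the form $X\vdash G$
with $X$ a nested antecedent. A \emph{context} $Z[~]$ is a nested antecedent with a
hole in place of one head.
\end{definition}

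In the tree of a nested sequent $X\vdash G$ we call the leaf $G$ the \emph{root}.
The right output of every coproduct node is a leaf carrying a side formula, and
there are no other output leaves apart from the root. In particular the tree
determines the nested sequent, and every critical edge leaves a \emph{left} output.

Fig.~\ref{fig:dn} defines the deep inference calculi $\dna$, on the stack fragment,
and $\dnb$, on the instruction fragment. They have no cut and no display postulates.
All that remains of Grishin's rules is the propagation of side formulae.

\begin{figure}[t]
\small
Rules of both calculi:
\[
p\vdash p\qquad\qquad
\rl{/^d}{X\vdash G'\quad Z[H]\vdash G}{Z[(H/G')\circ X]\vdash G}
\]
Further rules of $\dna$:
\begin{gather*}
\rl{\bs^d}{X\vdash p\quad Z[H]\vdash G}{Z[X\circ(p\bs H)]\vdash G}\qquad
\rl{\oslash^d}{Z[H<p]\vdash G}{Z[H\oslash p]\vdash G}\qquad
\rl{\oplus_l^d}{Z[H]\vdash G}{Z[(H\oplus p)<p]\vdash G}\\[6pt]
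\rl{out_1}{Z[(X\circ X')<C]\vdash G}{Z[(X<C)\circ X']\vdash G}\qquad
\rl{out_2}{Z[(X\circ X')<C]\vdash G}{Z[X\circ(X'<C)]\vdash G}
\end{gather*}
Further rules of $\dnb$:
\begin{gather*}
\rl{\otimes^d}{Z[H\circ H']\vdash G}{Z[H\otimes H']\vdash G}\qquad
\rl{\oplus_r^d}{X<C\vdash G}{X\vdash G\oplus C}\qquad
\rl{\obslash^d}{X\vdash p\quad Z[H]\vdash G}{Z[X<(H\obslash p)]\vdash G}\\[6pt]
\rl{in_1}{Z[(X<C)\circ X']\vdash G}{Z[(X\circ X')<C]\vdash G}\qquad
\rl{in_2}{Z[X\circ(X'<C)]\vdash G}{Z[(X\circ X')<C]\vdash G}
\end{gather*}
\caption{The deep inference calculi $\dna$ and $\dnb$.}
\label{fig:dn}
\end{figure}

\subsection{The Equivalence of the Deep and Display Calculi}

\begin{theorem}[Separation]\label{thm:sep}
\begin{enumerate}
\item A nested sequent of the stack fragment is $\LGa$-derivable iff it is
$\dna$-derivable.
\item A nested sequent of the instruction fragment is $\LGb$-derivable iff it is
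$\dnb$-derivable.
\end{enumerate}
\end{theorem}
\begin{proof}
On trees, each deep rule is an instance of a rule of the display calculus; for
$(\oplus_l^d)$ the second premise is the axiom $p\vdash p$. This gives both ``if''
directions. For the converses we use induction on cut-free derivations, viewed as
derivations of trees. Identity axioms are immediate.

(1) Consider the last rule in a derivation of a nested sequent $X\vdash G$. All
output leaves are atoms, so it is not a right rule. If it is $(/L)$, its principal
leaf $H/p$ is the left input of a product node. Then $X=Z[(H/p)\circ X']$, and the
premises are the trees of $X'\vdash p$ and $Z[H]\vdash G$. These are nested
sequents, so we apply the induction hypothesis and $(/^d)$. In the same way
$(\bs L)$ and $(\oslash L)$ become $(\bs^d)$ and $(\oslash^d)$. If the rule is
$(\oplus L)$, then $X=Z[(H\oplus p)<q]$ with premises $Z[H]\vdash G$ and $p\vdash q$.
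The latter has a cut-free derivation only if $p=q$, so $(\oplus^d_l)$ applies. If the
rule is (Grn a), its premise results from switching a critical edge. That edge leaves
a left output, so the inference is an instance of $(out_1)$ or $(out_2)$. No other
rule can apply.

(2) Here a Grishin rule, read upwards, could move a product node into the right
output of a coproduct node. We therefore argue downwards. Call a tree
\emph{admissible} if its input leaves are heads and its output leaves are goals or
side formulae. The premises of a cut-free inference with an admissible conclusion are
admissible. We show that \emph{every derivable admissible tree is the tree of a
$\dnb$-derivable nested sequent}. In this fragment no goal is a side formula, so in a
nested sequent an output leaf carrying a goal must be the root. There are five
possible last rules, and in each case the induction hypothesis applies to the
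premises.
\begin{itemize}
\item $(\otimes L)$. The premise has a product node whose inputs are leaves $H,H'$, so
it is $Z[H\circ H']\vdash G$. The conclusion is $Z[H\otimes H']\vdash G$.
\item $(/L)$, introducing $H/G'$. One premise has the input leaf $H$, so it is
$Z[H]\vdash G$. The other has the output leaf $G'$, which must be its root, so it is
$X\vdash G'$. The conclusion is $Z[(H/G')\circ X]\vdash G$.
\item $(\obslash R)$, introducing $H\obslash p$. As in the last case, the premises are
$Z[H]\vdash G$ and $X\vdash p$. The conclusion is $Z[X<(H\obslash p)]\vdash G$.
\item $(\oplus R)$, introducing $G\oplus C$. The premise has a coproduct node whose
outputs are the leaves $G$ and $C$. As $G$ is the root, the premise is $X<C\vdash G$.
The conclusion is $X\vdash G\oplus C$.
\item (Grn b). The critical edge of the premise leaves a left output, so the premise
is $Z[(X<C)\circ X']\vdash G$ or $Z[X\circ(X'<C)]\vdash G$. The conclusion is
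$Z[(X\circ X')<C]\vdash G$.
\end{itemize}
Each of these is an inference of $\dnb$. \qed
\end{proof}

\section{Shuffles, Complexity, and Semilinearity}\label{sec:shuffle}

In this section we work in $\LGa$ and the stack fragment.

\subsection{A Semantics of Shuffled Stacks}

A \emph{state} is a pair $(H,\sigma)$, where $H$ is a head and the \emph{stack}
$\sigma$ is a word of atoms, with its top on the left. For a set $U$ of states, let
$\cl\,U$ be its closure under the steps
\[
\text{push:}\quad (H\oslash p,\sigma)\mapsto(H,p\sigma)
\qquad\qquad
\text{pop:}\quad (H\oplus p,p\sigma)\mapsto(H,\sigma).
\]
A step remains a step when the same atom is added at the \emph{bottom} of the stacks
before and after it. We refer to this fact as $(\dagger)$.

\begin{definition}\label{def:sem}
Each nested antecedent denotes a set of states:
\begin{align*}
\sem H &= \cl\,\{(H,\eps)\}\\
\sem{X<p} &= \cl\,\{(H,\sigma p)\mid (H,\sigma)\in\sem X\}\\
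\sem{X\circ X'} &= \cl\,\{(H,\rho)\mid \text{for some $p,\sigma,\tau$ with }
   \rho\in\sigma\sh\tau,\\
 &\qquad\qquad \text{either } (H/p,\sigma)\in\sem X \text{ and } (p,\tau)\in\sem{X'},\\
 &\qquad\qquad \text{or } (p,\sigma)\in\sem X \text{ and } (p\bs H,\tau)\in\sem{X'}\}.
\end{align*}
\end{definition}

For a word of side formulae, put $X<\eps=X$ and $X<\sigma C=(X<\sigma)<C$.

\begin{lemma}\label{lem:realise}
If $(H,\sigma)\in\sem X$, then $Z[X]\vdash q$ is derivable from
$Z[H<\sigma]\vdash q$ in $\dna$, for all $Z[~]$ and $q$.
\end{lemma}
\begin{proof}
By induction on the proof that $(H,\sigma)\in\sem X$. The base case is trivial. Push
and pop steps are instances of $(\oslash^d)$ and $(\oplus^d_l)$. The clause for $X<p$
follows from the induction hypothesis in the context $Z[[~]<p]$.

Suppose $(H/p,\sigma)\in\sem X$, $(p,\tau)\in\sem{X'}$ and $\rho\in\sigma\sh\tau$.
Two uses of the induction hypothesis reduce $Z[X\circ X']\vdash q$ to
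$Z[((H/p)<\sigma)\circ(p<\tau)]\vdash q$. If $\rho\neq\eps$, its last letter comes from
the end of $\sigma$ or of $\tau$, and we move that letter outside the product by
$(out_1)$ or $(out_2)$. Repeating this, we reach $Z[((H/p)\circ p)<\rho]\vdash q$, which
follows from $Z[H<\rho]\vdash q$ by $(/^d)$. The case of $p\bs H$ is symmetric. \qed
\end{proof}

\begin{theorem}\label{thm:shuffle}
A nested sequent $X\vdash q$ of the stack fragment is $\LGa$-derivable iff
$(q,\eps)\in\sem X$.
\end{theorem}
\begin{proof}
By Thm.~\ref{thm:sep} we may work in $\dna$. The ``if'' direction is
Lem.~\ref{lem:realise} with the empty context. For the converse we use induction on
the derivation. Axioms are immediate. Every other rule has a conclusion
$Z[X]\vdash q$ and a main premise $Z[X']\vdash q$. The clauses of Def.~\ref{def:sem}
are monotone, so it suffices to prove $\sem{X'}\subseteq\sem X$.

$(/^d)$: here $X=(H/p)\circ X''$ and $X'=H$. The induction hypothesis for the other
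premise gives $(p,\eps)\in\sem{X''}$, so $(H,\eps)\in\sem X$. The rule $(\bs^d)$ is
symmetric.

$(\oplus^d_l)$: here $X=(H\oplus p)<p$ and $X'=H$. We have $(H\oplus p,p)\in\sem X$,
and a pop gives $(H,\eps)\in\sem X$.

$(\oslash^d)$: here $X=H\oslash p$ and $X'=H<p$. By $(\dagger)$ we have
$\sem{X'}\subseteq\cl\,\{(H,p)\}$, and a push gives $(H,p)\in\sem X$.

$(out_1)$: here $X=(X_1<p)\circ X_2$ and $X'=(X_1\circ X_2)<p$. Let
$(H,\rho)\in\sem{X_1\circ X_2}$; we need $(H,\rho p)\in\sem X$. The state $(H,\rho)$ is
reached by push and pop steps from some $(H_0,\rho_0)$, obtained by combining
$(H_1,\sigma)\in\sem{X_1}$ with $(H_2,\tau)\in\sem{X_2}$, where
$\rho_0\in\sigma\sh\tau$. Then $(H_1,\sigma p)\in\sem{X_1<p}$ and
$\rho_0p\in\sigma p\sh\tau$. Hence $(H_0,\rho_0p)\in\sem X$, and $(\dagger)$ gives
$(H,\rho p)\in\sem X$. The rule $(out_2)$ is symmetric. \qed
\end{proof}

Given a grammar whose types are heads, write $w\Rightarrow(H,\sigma)$ if
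$(H,\sigma)\in\sem X$ for some lexical structure $X$ for $w$. By
Thm.~\ref{thm:shuffle}, the grammar generates $w$ iff $w\Rightarrow(s,\eps)$.

\subsection{An NP-Complete Language}

Let $\Gamma=\{0,1,2\}$. We use its elements both as letters and as atoms, and take
two further atoms $s$ and $t$. The grammar $\mathcal G$ has goal $s$ and the following
nine letters, where $g$ ranges over $\Gamma$:
\[
\begin{array}{c|c|c|c|c|c}
\text{letter} & \quad\$\quad & \lb & \quad\rb\quad & g & \bar g\\ \hline
\text{type} & s & \ (s\bs s)/t\ & t & \ (t\oslash g)/t\ & \ s\bs(s\oplus g)\
\end{array}
\]
For $y\in\Gamma^*$, let $\bar y$ be the result of barring each letter of $y$.

\begin{lemma}\label{lem:G}
For $x_1,\dots,x_k,y\in\Gamma^*$, the grammar $\mathcal G$ generates
$\$\,\lb x_1\rb\cdots\lb x_k\rb\,\bar y$ iff $y\in x_1\sh\cdots\sh x_k$.
\end{lemma}
\begin{proof}
Applications, pushes and pops each strip one connective from a head. So a head with
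two connectives occurs only in the state of a single letter, with empty stack. The
other possible heads are $t\oslash g$, $t$, $s\bs s$, $s\oplus g$ and $s$.

The head $t$ arises either from the letter $\rb$, or by applying a letter $g$ to a
word with head $t$ on its right and then pushing $g$. Hence $w\Rightarrow(t,\sigma)$
iff $w=\sigma\rb$ with $\sigma\in\Gamma^*$. The head $s\bs s$ arises only by applying
$\lb$ to such a word, so $w\Rightarrow(s\bs s,\sigma)$ iff $w=\lb\sigma\rb$ with
$\sigma\in\Gamma^*$. Consequently $w\Rightarrow(s,\rho)$ iff one of the following holds:
\begin{itemize}
\item $w=\$$ and $\rho=\eps$;
\item $w=w'\lb x\rb$ with $x\in\Gamma^*$, $w'\Rightarrow(s,\sigma)$ and
$\rho\in\sigma\sh x$;
\item $w=w'\bar g$ and $w'\Rightarrow(s,g\rho)$.
\end{itemize}
By the first two clauses, $\$\,\lb x_1\rb\cdots\lb x_k\rb\Rightarrow(s,\sigma)$ iff
$\sigma\in x_1\sh\cdots\sh x_k$. By the third, appending $\bar y$ empties the stack iff
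$\sigma=y$. \qed
\end{proof}

\begin{theorem}\label{thm:npc}
The language generated by $\mathcal G$ in the Lambek--Grishin calculus is NP-complete.
\end{theorem}
\begin{proof}
Membership in NP is Prop.~\ref{prop:np}. For hardness we use Lem.~\ref{lem:G} and the
NP-hardness of shuffle~\cite{Mansfield,WH}, whose proof we recall following Warmuth and
Haussler. An instance of 3-Partition is a list of positive integers $n_1,\dots,n_{3m}$
with sum $mb$. The question is whether they can be divided into $m$ triples, each with
sum $b$. This is NP-complete with the numbers in unary~\cite{GJ}. Put
\[
x_i=0\,1^{n_i}\,2\qquad\qquad y=(000\,1^b\,222)^m .
\]
A division into triples clearly exhibits $y$ as a shuffle of the $x_i$. Conversely,
suppose $y$ is such a shuffle. At the end of each block $000\,1^b\,222$ the letters $0$
and $2$ have occurred equally often, so every $x_i$ that has been started has been
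finished. Each block is therefore a shuffle of three complete words $x_i$, and the
corresponding numbers sum to $b$. \qed
\end{proof}

The proof of Lem.~\ref{lem:G} also shows that only one bracketing can succeed: each
block $\lb x_i\rb$ is nested to the right, and the whole is nested to the left. So we
can sharpen Bransen's theorem.

\begin{corollary}
Derivability in LG is NP-complete already for sequents $X\vdash s$ where $X$ is built
by $\circ$ from nine fixed formulae, each with at most two connectives.
\end{corollary}

\subsection{Non-Semilinear Languages}

Shuffling lets a type insert an atom at any depth of a stack, so a stack can also serve
as a multiset. (Grammars with multisets of indices are due to Rambow~\cite{Rambow}.)

A \emph{vector addition system with states} (VASS) has finitely many control states,
among them an initial one $q_0$ and a final one $q_f$, a finite set $\Gamma$ of counters,
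and finitely many transitions $(q,a,v,q')$ with $a$ a letter and $v\in\mathbb Z^\Gamma$.
Such a transition reads $a$ and leads from $(q,c)$ to $(q',c+v)$, provided that
$c,c+v\in\mathbb N^\Gamma$. A word is accepted if it labels a run from $(q_0,0)$ to
$(q_f,0)$.

\begin{proposition}\label{prop:vass}
The non-empty words accepted by any VASS form a language generated in LG.
\end{proposition}
\begin{proof}
Take control states and counters as atoms, with goal $q_f$. For words
$\alpha,\beta\in\Gamma^*$ define
\[
H\oslash\eps=H\oplus\eps=H\qquad
H\oslash\alpha g=(H\oslash\alpha)\oslash g\qquad
H\oplus g\beta=(H\oplus\beta)\oplus g .
\]
Pushes lead from $(H\oslash\alpha,\sigma)$ to $(H,\alpha\sigma)$, and pops lead from
$(H\oplus\beta,\beta\sigma)$ to $(H,\sigma)$. Write $|\sigma|\in\mathbb N^\Gamma$ for the
letter counts of $\sigma$, and split each $v$ as $v^+-v^-$ with
$v^+,v^-\in\mathbb N^\Gamma$ of disjoint support. For each transition $(q,a,v,q')$, and all
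$\alpha,\beta$ with $|\alpha|=v^+$ and $|\beta|=v^-$, give $a$ the type
$(q\bs(q'\oplus\beta))\oslash\alpha$. If $q=q_0$ and $v^-=0$, give it also the type
$q'\oslash\alpha$.

We claim that, for non-empty $w$ and $\sigma\in\Gamma^*$, we have
$w\Rightarrow(q',\sigma)$ iff $w$ labels a run from $(q_0,0)$ to $(q',|\sigma|)$. For a
single letter this is immediate from the types $q'\oslash\alpha$. A head of the form
$q\bs H$ occurs only in a state of a single letter, with stack $\alpha$. So for non-empty
$w$, we have $wa\Rightarrow(q',\sigma)$ iff there are a transition $(q,a,v,q')$, words
$\alpha,\beta$ as above, and a word $\sigma'$ such that
\[
w\Rightarrow(q,\sigma')\qquad\text{and}\qquad \beta\sigma\in\sigma'\sh\alpha .
\]
If so, then $|\sigma|=|\sigma'|+v$, and the run for $w$ given by the induction hypothesis
extends. Conversely, let a run for $wa$ end with this transition, from $(q,c)$ to
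$(q',|\sigma|)$. Choose any $\beta$ with $|\beta|=v^-$. Then $|\beta\sigma|=c+v^+$, so
$\beta\sigma$ is a shuffle of some $\sigma'$ and $\alpha$ with $|\sigma'|=c$ and
$|\alpha|=v^+$. The induction hypothesis gives $w\Rightarrow(q,\sigma')$. This proves the
claim, and we finish by taking $(q',\sigma)=(q_f,\eps)$. \qed
\end{proof}

\begin{theorem}\label{thm:nonsemi}
The Lambek--Grishin calculus generates a language that is not semilinear, and hence not
multiple context-free.
\end{theorem}
\begin{proof}
We use a standard weak multiplier (compare~\cite{HP}). It has two counters, control
states $q_0=q_f$ and $q_1$, and the transitions
\begin{gather*}
(q_0,a,(1,0),q_0)\qquad (q_0,b,(-1,1),q_0)\qquad (q_0,d,(-1,0),q_0)\\
(q_0,\#,(0,0),q_1)\qquad (q_1,c,(1,-1),q_1)\qquad (q_1,\#,(0,0),q_0).
\end{gather*}
Suppose an accepted word has $n$ letters $a$ and $m$ letters $\#$. The sum of the
counters never exceeds $n$, so at most $n$ letters $b$ are read during each stay in
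$q_0$, and at most $n(m+1)$ in all. Suppose the language were semilinear. Any period with
no $a$ and no $\#$ would then have no $b$ either, so the number of $b$'s would be at most
$K(n+m+1)$ for a constant $K$. But $a^n(b^n\#c^n\#)^nd^n$ is accepted for every $n$, and
has $n^2$ letters $b$ with $m=2n$. Prop.~\ref{prop:vass} completes the proof. \qed
\end{proof}

The construction in Prop.~\ref{prop:vass} is effective, and reachability in VASS is not
primitive recursive~\cite{CO,Leroux}. Hence there is no primitive recursive test for the
emptiness of an LG language.

\section{Weak Distributivity and Linear Time}\label{sec:linear}

We now turn to $\LGb$ and the instruction fragment. Let $\mathrm{NTIME}(n)$ be the class of
languages accepted in linear time by nondeterministic multitape Turing machines. Book and
Greibach~\cite{BG} proved that each such language has the form $h(L_1\cap L_2\cap L_3)$,
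where the $L_j$ are context-free and the homomorphism $h$ maps letters to letters. We build
a grammar whose letters emit instructions for three pushdown stores, and let propagation
deliver each instruction to its store.

Fix such a language $L$ with $\eps\notin L$. We may assume $\eps\notin L_j$, so that $L_j$
has a context-free grammar in Greibach normal form~\cite{Greibach}. Its productions have the
shape $A\to\delta B_1\cdots B_m$, with $\delta$ a terminal and $m\ge0$. Let $N_j$ be its set
of nonterminals and $S_j$ its start symbol. We take the $N_j$ to be disjoint sets of atoms,
and use four more atoms $s,p_1,p_2,p_3$.

For a production $\pi=(A\to\delta B_1\cdots B_m)$ of the $j$-th grammar, define the side
formula
\[
C_\pi=H_\pi\obslash p_j,\qquad\text{where}\quad
H_\pi=((\cdots(p_j\otimes B_1)\cdots)\otimes B_m)/A .
\]
A \emph{triple} $\theta=(\pi_1,\pi_2,\pi_3)$ consists of one production from each grammar,
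all with the same terminal $\delta$. Put
\begin{align*}
G_\theta&=((s\oplus C_{\pi_1})\oplus C_{\pi_2})\oplus C_{\pi_3} &
F_\theta&=s/G_\theta\\
R&=((s/p_3)/p_2)/p_1 &
K&=((R\otimes(p_1\otimes S_1))\otimes(p_2\otimes S_2))\otimes(p_3\otimes S_3).
\end{align*}
The grammar $\mathcal G_L$ has goal $s$. For each triple $\theta$ with terminal $\delta$, it
gives the letter $h(\delta)$ the types $F_\theta$ and $F_\theta\otimes K$.

\begin{lemma}\label{lem:complete}
In $\LGb$, the grammar $\mathcal G_L$ generates every word of $L$.
\end{lemma}
\begin{proof}
Let $\delta_1\cdots\delta_n\in L_1\cap L_2\cap L_3$. Take a leftmost derivation of it in each
of the three grammars, and let $\theta_i$ be the triple of their $i$-th productions. Working
upwards in $\dnb$, we derive
\[
F_{\theta_1}\circ(F_{\theta_2}\circ\cdots(F_{\theta_{n-1}}\circ(F_{\theta_n}\otimes K))\cdots)\vdash s .
\]
First apply $(\otimes^d)$ to $F_{\theta_n}\otimes K$. For any word $\sigma$ of side formulae,
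the rules $(in_2)$, $(/^d)$ and $(\oplus_r^d)$ reduce $(F_\theta\circ X)<\sigma\vdash s$ to
$X<\sigma C_{\pi_3}C_{\pi_2}C_{\pi_1}\vdash s$. After $n$ such reductions we reach
$K<\sigma\vdash s$, where the side formulae of the $j$-th grammar form a subword $\sigma_j$ of
$\sigma$ that lists the $j$-th derivation in order. Now decompose $K$ by $(\otimes^d)$, and
propagate the side formulae of $\sigma_j$ to $p_j\circ S_j$, innermost first. Three uses of
$(/^d)$ leave the axiom $s\vdash s$ and the sequents $(p_j\circ S_j)<\sigma_j\vdash p_j$.

For a word $\beta=B_1\cdots B_k$ over $N_j$, write $X\circ\beta$ for
$(\cdots(X\circ B_1)\cdots)\circ B_k$. Let $\pi=(A\to\delta\gamma)$. In any context, the rules
$(in_1)$, $(\obslash^d)$, $(/^d)$ and $(\otimes^d)$ successively reduce
$(p_j\circ A\beta)<C_\pi$ to
\[
((p_j<C_\pi)\circ A)\circ\beta,\qquad (H_\pi\circ A)\circ\beta,\qquad
\text{and finally}\quad p_j\circ\gamma\beta .
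\]
This is one step of a leftmost derivation. After $n$ steps no nonterminal is left, and we have
reached the axiom $p_j\vdash p_j$. \qed
\end{proof}

For the converse we give a semantics for which the rules of $\dnb$ are sound. Let $M_j$ be the
monoid of partial functions on $N_j^*$, where the rightmost factor of a product acts first. For
$B\in N_j$ we also write $B$ for the map $\beta\mapsto B\beta$, and $\bar B$ for the partial map
$B\beta\mapsto\beta$. Thus $\bar BB=1$. For $\pi=(A\to\delta B_1\cdots B_m)$ put
$e_\pi=B_1\cdots B_m\bar A$. Let $M=M_1\times M_2\times M_3$, let $S=(S_1,S_2,S_3)\in M$, and for
a triple $\theta$ let $e_\theta=(e_{\pi_1},e_{\pi_2},e_{\pi_3})\in M$.

\begin{definition}\label{def:values}
The \emph{values} are the following formal expressions, where $B\in N_1\cup N_2\cup N_3$,
$m_j\in M_j$ and $c,d,m\in M$:
\[
\top\qquad B\qquad t_j(m_j)\qquad r()\qquad r(m_1)\qquad r(m_1,m_2)\qquad
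\langle c,m\rangle\qquad f(d).
\]
We abbreviate $\langle 1,(m_1,m_2,m_3)\rangle$ as $r(m_1,m_2,m_3)$. In $t_j(m_j)$, in
$r(m_1,\dots,m_k)$ with $j\le k$, and in $\langle c,(m_1,m_2,m_3)\rangle$, we call $m_j$ the
\emph{$j$-component}; no other value has one. Values are ordered by $x\le y$ iff $x=y$ or
$y=\top$. The product $x\circ y$ is $\top$ except in the cases
\[
t_j(m_j)\circ B=t_j(m_jB)\ \ (B\in N_j)\qquad
r(m_1,\dots,m_{j-1})\circ t_j(m_j)=r(m_1,\dots,m_j)\qquad
f(d)\circ\langle c,m\rangle=\langle cd,m\rangle .
\]
For a production $\pi$ of the $j$-th grammar, $x<C_\pi$ results from $x$ by multiplying its
$j$-component on the left by $e_\pi$. It is $\top$ if $x$ has no $j$-component.
\end{definition}

These operations are monotone, since they return $\top$ whenever an argument is $\top$.

\begin{lemma}\label{lem:prop}
For all values $x,y$ we have $(x\circ y)<C_\pi\ \le\ (x<C_\pi)\circ y$ and
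$(x\circ y)<C_\pi\ \le\ x\circ(y<C_\pi)$.
\end{lemma}
\begin{proof}
Suppose the right side is not $\top$. Then the factor to which $C_\pi$ is applied has a
$j$-component. Changing a component does not affect which case of the product applies, so
$x\circ y\neq\top$. In each of the three cases, a $j$-component of either factor becomes the
$j$-component of the product, possibly multiplied on the \emph{right} by some $B$. This commutes
with multiplication on the left by $e_\pi$, so the two sides are equal. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
In $\LGb$, every word generated by $\mathcal G_L$ is in $L$.
\end{lemma}
\begin{proof}
We interpret the heads and goals occurring in the types of $\mathcal G_L$, and nested antecedents
built from these heads and the $C_\pi$, as downward closed sets of values. Here ${\downarrow}$ is
downward closure, and operations are applied to sets pointwise:
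\begin{gather*}
\den B=\{B\}\qquad \den{p_j}=\{t_j(1)\}\qquad \den s=\{\langle c,m\rangle\mid cm=1\}\\
\den{H/G}=\{x\mid x\circ y\in\den H\text{ for all }y\in\den G\}\qquad
\den{G\oplus C}=\{x\mid (x<C)\in\den G\}\\
\den{H\otimes H'}=\den{H\circ H'}\qquad
\den{X\circ X'}={\downarrow}(\den X\circ\den{X'})\qquad
\den{X<C}={\downarrow}(\den X<C).
\end{gather*}
Each rule of $\dnb$ preserves the property $\den X\subseteq\den G$ of sequents $X\vdash G$. For
$(/^d)$, $(\otimes^d)$ and $(\oplus^d_r)$ this follows from the definitions and the monotonicity of
contexts. For $(in_1)$ and $(in_2)$ it follows from Lem.~\ref{lem:prop}. For $(\obslash^d)$ we need
$t_j(e_\pi)\in\den{H_\pi}$. This holds because
\[
t_j(e_\pi)\circ A=t_j(B_1\cdots B_m)=(\cdots(t_j(1)\circ B_1)\cdots)\circ B_m .
\]

Next, each type contains a known value. We have $r()\in\den R$, and hence
$\langle1,S\rangle\in\den K$. The set $\den{G_\theta}$ consists of the $\langle c,m\rangle$ with
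$ce_\theta m=1$, and for these $f(e_\theta)\circ\langle c,m\rangle=\langle ce_\theta,m\rangle\in\den s$.
Therefore
\[
f(e_\theta)\in\den{F_\theta}\qquad\text{and}\qquad
\langle e_\theta,S\rangle\in\den{F_\theta\otimes K}.
\]

Now let $X\vdash s$ be derivable, where $X$ is a lexical structure for $w$ whose types come from
the triples $\theta_1,\dots,\theta_n$. Their terminals $\delta_i$ satisfy
$w=h(\delta_1\cdots\delta_n)$. By Thm.~\ref{thm:sep} and the subformula property of $\dnb$, we have
$\den X\subseteq\den s$. Evaluate $X$, using the displayed values at its leaves. The result lies in
$\den s$, so it is not $\top$. Among values of the forms $f(d)$ and $\langle c,m\rangle$, the only
products other than $\top$ are those of the form $f(d)\circ\langle c,m\rangle$. So $X$ is nested to
the right, exactly its last leaf contains $K$, and its value is
$\langle e_{\theta_n}\cdots e_{\theta_1},S\rangle$. Hence $e_{\theta_n}\cdots e_{\theta_1}S=1$.

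Apply the $j$-th coordinate of this equation to the empty word. It says that the $j$-th productions
of $\theta_1,\dots,\theta_n$, applied in turn to the leftmost nonterminal, lead from $S_j$ to a word
with no nonterminals. That word is $\delta_1\cdots\delta_n$. So
$\delta_1\cdots\delta_n\in L_1\cap L_2\cap L_3$, and $w\in L$. \qed
\end{proof}

\begin{theorem}\label{thm:ntime}
Every language in $\mathrm{NTIME}(n)$ that does not contain $\eps$ is generated in $\LGb$, and every
language generated in $\LGb$ is in NP.
\end{theorem}
\begin{proof}
By Lems.~\ref{lem:complete} and~\ref{lem:sound} and Prop.~\ref{prop:np}. \qed
\end{proof}

\begin{corollary}
Let $\#$ be a new letter. A language $L$ is in NP iff, for some $k$, the language
$\{w\#^{(\ell+1)^k}\mid w\in L\text{ has length }\ell\}$ is generated in $\LGb$. Emptiness of $\LGb$
languages is undecidable.
\end{corollary}
\begin{proof}
If $L$ is in NP then the padded language is in $\mathrm{NTIME}(n)$ for large $k$. If the padded
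language is in NP then so is $L$. For the last claim, $\mathcal G_L$ is computed from three
context-free grammars, and it is undecidable whether their languages have a non-empty word in common.
\qed
\end{proof}

\section{Conclusion}

With either class of Grishin's rules, the Lambek--Grishin calculus generates NP-complete languages
and languages that are not semilinear. (For $\LGb$, the language $\{a^{2^n}\mid n\ge0\}$ is an example
of the latter.) In both cases the upper bound NP is therefore attained, and no polynomial parser
exists unless $\mathrm P=\mathrm{NP}$. We close with some variations and remaining questions.

\noindent\textbf{Fewer rules.} The deep calculi use only the two Grishin rules that mention $<$.
All our results therefore hold for any subset of class (a), or of class (b), that contains these two.

\noindent\textbf{Exact classes.} Thm.~\ref{thm:shuffle} describes the languages of the stack fragment
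exactly, but we have no such description for all of $\LGa$. We do not know whether $\LGa$ generates
every $\eps$-free language in $\mathrm{NTIME}(n)$, or whether its emptiness problem is decidable. For
$\LGb$ our characterisation is exact only up to padding.

\noindent\textbf{Tractable fragments.} The hardness proof shuffles an unbounded number of unbounded
stacks. If one of the two stacks in each application is required to be empty, Def.~\ref{def:sem} passes
stacks along a spine, as linear indexed grammars do. It would be useful to find a restriction on types
that enforces such a discipline and still covers the linguistic applications of LG.

\end{document}
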